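\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\HS{\operatorname{HS}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\K{\mathbb K}
\newcommand\R{\mathbb R}
\newcommand\Gm{\mathbb G_m}
\newcommand\F{\mathcal F}
\newcommand\G{\mathcal G}
\newcommand\CJ{\mathcal J}
\newcommand\CA{\mathcal A}
\newcommand\CO{\mathcal O}
\newcommand\bG{\mathbf G}
\newcommand\bL{\mathbf L}
\newcommand\bN{\mathbf N}
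\newcommand\bP{\mathbf P}
\newcommand\bV{\mathbf V}
\newcommand\bZ{\mathbf Z}
\newcommand\fg{\mathfrak g}
\newcommand\fl{\mathfrak l}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fu{\mathfrak u}
\newcommand\fv{\mathfrak v}
\newcommand\fz{\mathfrak z}

\begin{document}

\title{Kohn--Nirenberg quantization of algebraic groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of rational points of a linear algebraic group over a local field of characteristic zero. We show that $G$ has a unitary equivariant quantization of Kohn--Nirenberg type whenever $W^*(G)$ is a factor, which happens exactly when $G$ has a free coadjoint orbit of full measure. This removes, for algebraic groups, the dual orbit condition from a theorem of Bieliavsky, Gayral, Neshveyev and Tuset. The construction also works for projective representations.

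When the principal element has integer eigenvalues, in particular for all Frobenius seaweed subgroups of $\mathrm{PGL}_n$, we compute the resulting dual $2$-cocycle in closed form and, over the reals, its semi-classical limit. A formula for the cocycle is also proved for all groups satisfying the dual orbit condition.
\end{abstract}

\maketitle

\section*{Introduction}

A dual unitary $2$-cocycle on a locally compact group $G$ is a unitary $\Omega\in W^*(G)\bar\otimes W^*(G)$ such that
$(\Omega\otimes1)(\hat\Delta\otimes\iota)(\Omega)=(1\otimes\Omega)(\iota\otimes\hat\Delta)(\Omega)$. By a theorem of De Commer \cite{DC}, twisting the coproduct $\hat\Delta$ by $\Omega$ produces a locally compact quantum group.

Bieliavsky, Gayral, Neshveyev and Tuset found a way of obtaining such cocycles from representations \cite[Section 2]{B21}. Suppose that the group von Neumann algebra of $G$, possibly twisted by a $2$-cocycle, is a type I factor. Let $\pi$ be the corresponding irreducible projective representation, $H$ its space and $D$ its Duflo--Moore operator. A \emph{quantization map} is a unitary $\Op\colon L^2(G)\to\HS(H)$ such that $\Op(\lambda_gu)=\pi(g)\Op(u)\pi(g)^*$. They prove that every quantization map defines a dual unitary $2$-cocycle
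\begin{equation}\label{Omega}
\Omega=(\CJ\otimes\CJ)\G^*(1\otimes\CJ)\hat W,
\end{equation}
where $\CJ$ and $\hat W$ are recalled in Section~\ref{ss:not} and $\G$ is the unitary determined by
\begin{equation}\label{Galois}
\G(u_1\otimes u_2)(g,h)=\Delta(g)^{-1/2}\Op^*\big(\Op(\lambda_gu_1)D^{-1/2}\Op(u_2)\big)(h).
\end{equation}

For genuine representations a quantization map exists by an abstract argument \cite[Theorem 2.13]{B21}. For projective ones the question was left open there. Quantizations of Kohn--Nirenberg type were constructed for certain abelian extensions in \cite{B21,GM,B24}, and then in \cite[Theorem 2.14]{B26} for the semidirect products satisfying a recursive \emph{dual orbit condition}. That condition is checked in \cite{B26} for affine groups, their matrix amplifications and several seaweed groups of small rank. The formula for $\Omega$ is derived there only formally, as is the semi-classical limit, which is considered for $\mathrm{GL}_2(\R)\ltimes\R^2$. Finite double crossed products are treated in \cite{B26f}, where the analytic case is left for future work.

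\smallskip

Our main result, Theorem~\ref{main}, is that for a linear algebraic group over a local field of characteristic zero no structural hypothesis is needed. \emph{If $W^*(G)$ is a factor, then it is of type I, the representation $\pi$ is induced from a character of a unipotent subgroup $N$, and $G$ has a quantization map of Kohn--Nirenberg type on $L^2(G/N)$.} The hypothesis holds if and only if $G$ has a free coadjoint orbit of full measure (Theorem~\ref{factor}). The same proof applies to projective representations coming from algebraic extensions with nondegenerate Lie algebra cocycle, and so answers the question of \cite{B21} for these.

The key point is that a Kohn--Nirenberg quantization is the same thing as an equivalence $\F$ between $\lambda_N$ and $\pi|_N$. In general we get $\F$ by counting multiplicities. If the principal element of the Lie algebra has no eigenvalue in the interval $(0,1)$, which by a theorem of Joseph \cite{Jo} is true for Frobenius seaweeds of all types, we can do better. The grading by this element gives a decomposition $G=P\bowtie N$, and $\F$ is an explicit integral transform (Theorem~\ref{Fourier}). We then prove a closed formula for $\Omega$ (Corollary~\ref{closed}) and compute its semi-classical limit (Theorem~\ref{limit}). The formula comes from Theorem~\ref{cocycle}, which holds for locally compact double crossed products and covers all the groups of \cite{B26}. It confirms the formal expression given there, up to one modular factor that has to be inverted.

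\smallskip

The tools are those of the orbit method. The reduction in Section~\ref{ss:red} is the one used by Duflo \cite{Du}, and Theorem~\ref{factor} is what his description of the unitary dual leads one to expect. The multiplicity count is modelled on \cite{CG}, and the intertwining integrals on those of the nilpotent case \cite{Li}. That equivariance of the quantization uses only the intertwining property of $\F$ is observed, for finite groups, in \cite{B26f}. Formal twists attached to graded Lie algebras appear in \cite{AL}. We do not treat algebraic groups in positive characteristic, and without the condition on the principal element we claim neither a closed formula nor a semi-classical limit.

\section{Setup}

\subsection{Notation}\label{ss:not}
Locally compact groups are second countable and carry left Haar measures. Scalar products are linear in the first variable. As in \cite{B21,B26}, the modular function $\Delta=\Delta_G$ satisfies $\int u(gh)dg=\Delta(h)^{-1}\int u(g)dg$, and
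\begin{gather*}
(\lambda_gu)(h)=u(g^{-1}h),\qquad(\rho_gu)(h)=\Delta(g)^{1/2}u(hg),\\
(\CJ u)(g)=\Delta(g)^{-1/2}u(g^{-1}),\qquad(\hat Wu)(g,h)=u(hg,h).
\end{gather*}
In terms of $R:=(\CJ\otimes\CJ)\Omega^*(\CJ\otimes\CJ)\in\rho(G)''\bar\otimes\rho(G)''$, definition \eqref{Omega} reads
\begin{equation}\label{GR}
(\G u)(g,h)=\Delta(g^{-1}h)^{1/2}(Ru)(g^{-1}h,h).
\end{equation}
We write $G=P\bowtie N$ if $P$ and $N$ are closed subgroups with trivial intersection and $PN$ has full measure.

For a character $\tau$ of a closed subgroup $L$, we realize $\Ind_L^G\tau$ by left translations on functions such that
$\xi(gl)=\tau(l)^{-1}(\Delta_L(l)/\Delta_G(l))^{1/2}\xi(g)$. We use Mackey's imprimitivity theorem \cite[Chapter 6]{Fo} and two of its consequences. First, the commutant of $\lambda(G)\cup L^\infty(G/L)$ is $\rho(L)''$. Second, if $G_1$ is the stabilizer of a character of a closed normal subgroup $V$, and $V$ acts by this character in a representation $\sigma$ of $G_1$, then $\sigma$ and $\Ind_{G_1}^G\sigma$ have isomorphic commutants.

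Let $\K$ be a local field of characteristic zero and $\psi$ a nontrivial character of $\K$. Bold letters $\bG,\bN,\dots$ denote linear algebraic groups over $\K$, not necessarily connected. Their groups of $\K$-points are $G,N,\dots$ and their Lie algebras are $\fg,\fn,\dots$. We write $gf$ for the coadjoint action, $\fl^\perp$ for the annihilator of $\fl\subset\fg$ in $\fg^*$, and $B_f(X,Y)=f([X,Y])$. We have $\Delta(g)=|\det\Ad g|^{-1}$, so modular functions are trivial on unipotent elements.

Orbits of a unipotent group $\bL$ on an affine variety are closed, and the $\K$-points of such an orbit form a single $L$-orbit. If $f([\fl,\fl])=0$, then $\chi_f(\exp X):=\psi(f(X))$ is a character of $L$.

\subsection{The class of groups}
The following notion includes the projective case and is stable under the reduction that we are going to use.

\begin{definition}
A \emph{Frobenius triple} $(\bG,\bZ,f)$ consists of a linear algebraic group $\bG$, a normal unipotent subgroup $\bZ$ and $f\in\fg^*$ such that $f|_\fz$ is $\bG$-invariant and $\ker B_f=\fz$. Put
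$$
\CA=f+\fz^\perp,\qquad\CO=\{f'\in\CA:\ker B_{f'}=\fz\},\qquad r=\tfrac12(\dim\bG+\dim\bZ).
$$
The triple is \emph{simply transitive} if $G/Z$ acts simply transitively on $\CO$. A \emph{unipotent polarization} is a unipotent subgroup $\bN\supset\bZ$ of dimension $r$ such that $f([\fn,\fn])=0$.
\end{definition}

The set $\CO$ is Zariski open in $\CA$, hence of full measure, and it is the union of the open $G$-orbits in $\CA$. So, for trivial $\bZ$, simply transitive triples are the groups with a free coadjoint orbit of full measure. In general, a representation of $G$ in which $Z$ acts by $\chi_f$ is a projective representation of $G/Z$, and $\Ind_Z^G\chi_f$ generates the corresponding twisted group von Neumann algebra.

\begin{example}\label{typeA}
Let $E\subset\mathrm{Mat}_n(\K)$ be a unital subalgebra and $\bG=E^\times/\Gm$, so that $\fg=E/\K$. Every seaweed subgroup of $\mathrm{PGL}_n$ has this form. Suppose that $B_f$ is nondegenerate. If an invertible $a\in E\otimes\bar\K$ fixes $f$, then $f(ab)=f(ba)$ for all $b$, so $a$ is a scalar. The orbit map is therefore an isomorphism of $\bG$ onto the open orbit, and $(\bG,\{e\},f)$ is simply transitive.
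\end{example}

\begin{example}
The Borel subalgebra of $\mathfrak{sp}_4$ is Frobenius, with $f$ supported on the two long root spaces. The noncentral element $\operatorname{diag}(1,-1,-1,1)$ fixes $f$. So the Borel subgroups of $\mathrm{Sp}_4$ and $\mathrm{PSp}_4$ are not in our class. By Theorem~\ref{factor}, their von Neumann algebras are not factors.
\end{example}

\subsection{Reduction}\label{ss:red}
Fix a Frobenius triple. Call a normal unipotent subgroup $\bV\supsetneq\bZ$ \emph{reducing} if $[\fv,\fv]\subset\fz\cap\ker f$. Note that $[\fg,\fz]\subset\fz\cap\ker f$.

\begin{lemma}\label{dich}
At least one of the following holds:
\begin{enumerate}
\item[(a)] there is a reducing subgroup invariant under all automorphisms of $\bG$ that preserve $\bZ$ and the line through $f$;
\item[(b)] the identity component $\bG^0$ is unipotent and $[\fg,\fg]\subset\fz$.
\end{enumerate}
\end{lemma}

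\begin{proof}
Let $\fu$ be the Lie algebra of the unipotent radical. If $\fu/\fz$ is nonabelian, let $\fv/\fz$ be the last nonzero term of its lower central series. Then $\fv\subset[\fu,\fu]+\fz$ and $[\fu,\fv]\subset\fz$. The Jacobi identity gives $[\fv,\fv]\subset[\fu,\fz]$, so (a) holds.

If $\fu/\fz$ is abelian, then $B_f|_\fu$ depends only on $f|_\fz$ and is $\bG$-invariant. Its kernel gives (a), unless it equals $\fz$. In that case let $\mathfrak s$ be the $B_f$-orthogonal of $\fu$, which is the Lie algebra of the stabilizer of $f|_\fu$. Then $\fg/\fz=\fu/\fz\oplus\mathfrak s/\fz$. By the Levi decomposition, $\mathfrak s=\mathfrak m\ltimes\fz$ with $\mathfrak m\cong\fg/\fu$ reductive, and $B_f$ is nondegenerate on $\mathfrak m$. A nonzero reductive Lie algebra is never Frobenius, so $\mathfrak m=0$ and (b) holds.
\end{proof}

In case (b) we have $\exp(X)f=f-B_f(X,\cdot)$, so $\bG^0(\K)$ is transitive on $\CA$. If the triple is simply transitive, it follows that $G=\bG^0(\K)$, and we replace $\bG$ by $\bG^0$. Then $\fz+\K X$ defines a reducing subgroup for every $X\notin\fz$. With this convention, \emph{a simply transitive triple has a reducing subgroup unless $G=Z$}.

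Given a reducing subgroup $\bV$, put $A=\CA|_\fv$ and $\eta_0=f|_\fv$. The maps $\chi_\eta$, $\eta\in A$, are exactly the characters of $V$ extending $\chi_f|_Z$. Let $\bG_1$ be the stabilizer of $\eta_0$ and $f_1=f|_{\fg_1}$.

\begin{lemma}\label{red}
The triple $(\bG_1,\bV,f_1)$ is Frobenius, with the same $r$. The triple $(\bG,\bZ,f)$ is simply transitive if and only if $(\bG_1,\bV,f_1)$ is simply transitive and $G\eta_0$ has full measure in $A$.
\end{lemma}

\begin{proof}
The algebra $\fg_1$ is the $B_f$-orthogonal of the isotropic subspace $\fv$, which gives the first claim. Let $f'\in\CA$ extend $\eta_0$. Then $B_{f'}(\fv,\cdot)=B_f(\fv,\cdot)$, so $B_{f'}$ is nondegenerate on $\fg/\fz$ if and only if it is nondegenerate on $\fg_1/\fv$. Moreover, $\exp(X)f'=f'-B_f(X,\cdot)$ for $X\in\fv$, so $V/Z$ acts simply transitively on $f'+\fg_1^\perp$. Thus the reduced triple is simply transitive if and only if $G_1/Z$ acts simply transitively on the fibre of $\CO\to A$ over $\eta_0$. Finally, the image of $\CO$ in $A$ has full measure and is a union of open orbits. So it equals $G\eta_0$ exactly when $G\eta_0$ has full measure.
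\end{proof}

A unipotent polarization of the reduced triple is also one of the original triple. By induction on $\dim\fg/\fz$, \emph{every simply transitive triple has a unipotent polarization}.

\subsection{A double crossed product presentation}

\begin{definition}
A \emph{polarizing grading} of $(\bG,\bZ,f)$ is an algebraic action $\gamma$ of $\Gm$ on $\bG$ by automorphisms preserving $\bZ$, whose weight spaces $\fg^j$ satisfy, for some $d>0$,
$$
f(\fg^j)=0\ \ \text{for}\ \ j\ne d,\qquad\fg^j=0\ \ \text{for}\ \ 0<j<d.
$$
\end{definition}

Given such a grading, let $\bP$ consist of the $g$ such that $\lim_{t\to\infty}\gamma_t(g)$ exists, and $\bN$ of the $g$ such that $\lim_{t\to0}\gamma_t(g)=e$. By \cite[Proposition 2.1.8]{CGP}, these are algebraic subgroups with Lie algebras $\fp=\bigoplus_{j\le0}\fg^j$ and $\fn=\bigoplus_{j>0}\fg^j$, the group $\bN$ is unipotent, and multiplication $\bP\times\bN\to\bG$ is an open immersion. Every $\gamma$-invariant unipotent subgroup $\bV$ is the product of $\bV_P=\bV\cap\bP$ and $\bV_N=\bV\cap\bN$.

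The form $f$ vanishes on $\fp$ and on $[\fn,\fn]$. Hence $B_f$ puts $\fn/\fz_N$ and $\fp/\fz_P$ in duality, and $\bN\bZ$ is a unipotent polarization.

\begin{proposition}\label{pair}
For a simply transitive triple with a polarizing grading we have $G=P\bowtie N$ and
$$
Nf=f+(\fn+\fz)^\perp,\qquad Pf=\CO\cap\big(f+(\fp+\fz)^\perp\big).
$$
\end{proposition}

\begin{proof}
We first work over $\bar\K$. The stabilizer $\bG_f$ is $\gamma$-invariant and has identity component $\bZ$. The maximal tori of $\bZ\rtimes\Gm$ are conjugate under $\bZ$. So every component of $\bG_f$ contains an element that normalizes $\Gm$ in $\bG_f\rtimes\Gm$, and such an element is fixed by $\gamma$. Thus $\bG_f\subset\bP\bZ$. Since $\bG^0$ has only one open orbit in the affine space $\CA$, we have $\bG=\bG^0\bG_f$. Therefore $\bP$ meets every component of $\bG$, the open set $\bP\bN$ is dense, and $G=P\bowtie N$.

The group $\bN$ preserves $f+(\fn+\fz)^\perp$. The orbit of $f$ is open by a dimension count, and it is closed. This gives the first equality.

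Similarly, $\bP$ preserves $f+(\fp+\fz)^\perp$, and every point $f'\in\CO$ of this affine space has an open $\bP$-orbit. So $f'\in\bP f$. Write $f'=gf$ with $g\in G$. Then $g$ is a $\K$-point of $\bP\bG_f=\bP\bZ\cong\bP\times\bZ_N$. Hence $g\in PZ$ and $f'\in Pf$.
\end{proof}

\begin{example}\label{principal}
Let $\bZ$ be trivial. The \emph{principal element} $F\in\fg$ is defined by $f\circ\ad F=f$, see \cite{GG}. The stabilizer of the line $\K f$ has Lie algebra $\K F$, and its identity component acts on this line by a nontrivial character. So this component is a split torus. It defines an inner action $\gamma$ and a number $d>0$ such that $\fg^j$ is the eigenspace of $\ad F$ with eigenvalue $j/d$. This grading is polarizing exactly when $\ad F$ has no eigenvalue in $(0,1)$.

Joseph \cite{Jo} proved that the eigenvalues are integers for every Frobenius seaweed (biparabolic) subalgebra of a semisimple Lie algebra. So all Frobenius seaweed groups have polarizing gradings. By Example~\ref{typeA}, those in $\mathrm{PGL}_n$ are also simply transitive.
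\end{example}

\begin{example}
Double crossed products with Lagrangian factors do not cover our class. Let $G$ be the group of $6$-jets of diffeomorphisms of $\R$ fixing $0$. Its Lie algebra has a basis $e_0,\dots,e_5$ with $[e_i,e_j]=(j-i)e_{i+j}$, where $e_k=0$ for $k>5$. For $f=e_5^*$ the triple $(\bG,\{e\},f)$ is simply transitive.

Let $\mathfrak a$ be a Lagrangian subalgebra and $I$ the set of lowest indices of its nonzero elements. Then $I$ contains exactly one of $i$ and $5-i$ for each $i$, and it contains every sum $\le5$ of two distinct members. This forces $1\notin I$, so $\mathfrak a$ contains some $Y=e_4+se_5$. If $5\in I$, then $e_4\in\mathfrak a$. Otherwise $\mathfrak a$ contains some $X=e_0+\cdots$, and $f([X,Y])=0$ gives $[X,Y]=4e_4$. So all Lagrangian subalgebras contain $e_4$, and no two are complementary.
\end{example}

\section{Kohn--Nirenberg quantization}

\subsection{The representation}
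We will repeatedly use the following observation. Let $\bV$ be reducing, $\bL\supset\bZ$ an algebraic subgroup, and $\tau$ a character of $L$ that agrees on $L\cap V$ with $\chi_{\eta'}$ for some $\eta'\in A$. Put $A_L=\{\eta\in A:\eta=\eta'\text{ on }\fl\cap\fv\}$. Then the Fourier transform
\begin{equation}\label{FT}
\hat\phi(\eta)=\int_{V/L\cap V}\phi(v)\chi_\eta(v)\,dv
\end{equation}
identifies the space of $\Ind_L^{LV}\tau$ with $L^2(A_L)$. In this picture $v\in V$ acts by multiplication by $\chi_\eta(v)$, and $l\in L$ acts by $\tau(l)$ times the quasi-regular representation of $L$ on $A_L$.

\begin{proposition}\label{mult}
Let $(\bG,\bZ,f)$ be simply transitive. There is an irreducible representation $\pi$ of $G$ with the following property. If $f'\in\CO$ and $\bL\supset\bZ$ is a unipotent subgroup with $f'([\fl,\fl])=0$, then $\Ind_L^G\chi_{f'}$ is a multiple of $\pi$. The multiplicity is $1$ if $\dim\bL=r$, and it is infinite if $\dim\bL<r$.
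\end{proposition}

\begin{proof}
If $G=Z$, take $\pi=\chi_f$. Otherwise choose a reducing subgroup $\bV$. By induction we have a representation $\pi_1$ for $(\bG_1,\bV,f_1)$. Put $\pi=\Ind_{G_1}^G\pi_1$. It is irreducible, since $V$ acts in $\pi_1$ by $\chi_{\eta_0}$.

Apply \eqref{FT} with $\tau=\chi_{f'}$ and disintegrate $L^2(A_L)$ along the $L$-orbits, which are closed. Inducing to $G$, we get
\begin{equation}\label{dis}
\Ind_L^G\chi_{f'}\cong\int^\oplus_{A_L/L}\Ind_{L_\eta V}^G\tau_\eta,\qquad\tau_\eta(lv)=\chi_{f'}(l)\chi_\eta(v),
\end{equation}
where $L_\eta$ is the stabilizer of $\eta$. The restriction map $f'+\fl^\perp\to A_L$ is affine and surjective, and $\CO$ meets its domain in a nonempty Zariski open set. So almost every $\eta$ is the restriction of some $f''\in\CO\cap(f'+\fl^\perp)$. Then $f''$ vanishes on the derived algebra of $\fl_\eta+\fv$, and $\tau_\eta=\chi_{f''}$. Write $f''=gf$. The group $L'=g^{-1}L_\eta Vg$ lies between $V$ and $G_1$, and
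$$
\Ind_{L_\eta V}^G\tau_\eta\cong\Ind_{G_1}^G\Ind_{L'}^{G_1}\chi_{f_1}.
$$
By induction this is a multiple of $\pi$, with multiplicity $1$ or $\infty$ according as $\dim\bL'=r$ or $\dim\bL'<r$.

Let $s$ be the codimension of a generic $\bL$-orbit in $A_L$. Since $\dim A_L=\dim\fv/(\fl\cap\fv)$, we have $\dim\bL'=\dim\bL+s$ for almost all $\eta$. If $s=0$, a generic orbit is open and closed. Then \eqref{dis} has a single term and we are done. If $s>0$, then $\dim\bL<r$ and all orbits are null. The measure in \eqref{dis} is then nonatomic, so the multiplicity is infinite.
\end{proof}

In particular, $\Ind_Z^G\chi_f$ is a multiple of $\pi$, and $\pi\cong\Ind_N^G\chi_f$ for every unipotent polarization $\bN$.

\begin{proposition}\label{restr}
For every unipotent polarization $\bN$ we have $\pi|_N\cong\Ind_Z^N\chi_f$.
\end{proposition}

\begin{proof}
We use Kirillov's theory for $N/Z$ (\cite{Ki}, and \cite{Mo} in the $p$-adic case), twisted by the character $\chi_f$ of $N$. It says that, under left and right translations,
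$$
\Ind_Z^N\chi_f\cong\int^\oplus\sigma\otimes\bar\sigma\,d\mu(\sigma).
$$
Here the class of $\mu$ is the image of the Lebesgue class on $\CA|_\fn$ under the map $\xi\mapsto\sigma_\xi=\Ind_L^N\chi_\xi$, where $\fl\supset\fz$ is a polarization of $\xi$ in $\fn$. Almost every $\xi$ extends to an element of $\CO$. For such $\xi$, Proposition~\ref{mult} shows that $\Ind_N^G\sigma_\xi$ is a multiple of $\pi$, with multiplicity $1$ if $L=N$ and $\infty$ otherwise. In both cases the multiplicity equals $\dim\sigma_\xi$.

The twisted group von Neumann algebra of $G/Z$ is a type I factor in standard form. So $\Ind_Z^G\chi_f\cong\pi\otimes\bar\pi$ under left and right translations. Restricting the right translations to $N$ and inducing in stages, we get equivalences of representations of $G\times N$:
$$
\pi\otimes\bar\pi|_N\cong\int^\oplus(\Ind_N^G\sigma)\otimes\bar\sigma\,d\mu(\sigma)\cong\pi\otimes\int^\oplus(\dim\sigma)\,\bar\sigma\,d\mu(\sigma).
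$$
Since $\pi$ is irreducible, $\pi|_N\cong\int^\oplus(\dim\sigma)\,\sigma\,d\mu(\sigma)\cong\Ind_Z^N\chi_f$.
\end{proof}

The next theorem shows that simple transitivity costs nothing: it follows from the standing assumption under which \eqref{Omega} is defined.

\begin{theorem}\label{factor}
\begin{enumerate}
\item A Frobenius triple is simply transitive if and only if $\Ind_Z^G\chi_f$ is a factor representation.
\item For any linear algebraic group $\bG$, the algebra $W^*(G)$ is a factor if and only if $G$ has a free coadjoint orbit of full measure. It is then of type I.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) One implication is Proposition~\ref{mult}. For the other, use induction and Lemma~\ref{dich}.

In case (a) we have $\Ind_Z^G\chi_f\cong\int_A^\oplus\Ind_V^G\chi_\eta\,d\eta$. The spectral projection of $V$ for the open invariant set $G\eta_0$ is nonzero and central, so $G\eta_0$ has full measure. Hence $\Ind_Z^G\chi_f$ is a multiple of $\Ind_{G_1}^G\Ind_V^{G_1}\chi_{f_1}$, and $\Ind_V^{G_1}\chi_{f_1}$ is a factor representation. Now apply Lemma~\ref{red}.

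In case (b) put $U=\bG^0(\K)$. Then $G=G_fU$ and $G_f\cap U=Z$. The group $G_f$ is an extension of a finite group $S$ by $Z$. It splits, because $Z$ has a central series with $\K$-vector spaces as quotients. So $G=S\ltimes U$, with $S$ acting symplectically on $\fg/\fz$. By the Stone--von Neumann theorem, our von Neumann algebra is the tensor product of a type I factor and the group algebra of $S$ twisted by the conjugate of the cocycle of the Weil representation. Commuting elements of $S$ have commuting Weil operators. In the $p$-adic case this is \cite[Chapter 2, II.5]{MVW}. In the Archimedean case $S$ lies in a unitary group, on which the Fock model gives a genuine representation. So the dimension of the centre of the twisted group algebra is the number of conjugacy classes of $S$, and $S$ must be trivial.

(2) By (1), it suffices to show that $W^*(G)$ is not a factor if $\fg$ is not Frobenius. By Rosenlicht's theorem there is then a nonconstant invariant rational function $q$ on $\fg^*$.

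In the Archimedean case we may assume $\K=\R$. The numerator and denominator of $q$, taken coprime, are semi-invariants of the same weight $\nu$. By symmetrization they give nonproportional semi-invariants in the enveloping algebra. Let these act on $C_c^\infty(G)$ through $\lambda$, and let $T=w|T|$ and $T'=w'|T'|$ be the closures. These operators are affiliated with $W^*(G)$, and $\Ad\lambda_g$ multiplies both by $\nu(g)$. Suppose that $W^*(G)$ is a factor. The projections $w^*w$ and $ww^*$ are central, so $w$ is unitary, and so is $w'$. The elements $w'w^*$ and $|T'|^{it}|T|^{-it}$ are central, hence scalar. So $T$ and $T'$ are proportional, a contradiction.

In the $p$-adic case we use Howe's intertwining argument \cite{Ho}. Fix a lattice $\Lambda\subset\fg$, and let $\Lambda'\subset\fg^*$ be its annihilator with respect to $\psi$. Choose $\xi_1,\xi_2$ and $k$ such that $q$ is regular on the two sets $\xi_i+p^k\Lambda'$ and maps them to disjoint sets. For large $j$, the set $C=\exp(p^j\Lambda)$ is a compact open subgroup, and the maps $\tau_i(\exp X)=\psi(p^{-j-k}\xi_i(X))$ are characters of $C$. Let $e_i\in W^*(G)$ be the corresponding nonzero projections. If $e_1\lambda_ge_2\ne0$, then $\tau_1$ and $\tau_2(g^{-1}\cdot g)$ agree on $C\cap gCg^{-1}$. This gives $\xi_1-g\xi_2\in p^k(\Lambda'+g\Lambda')$, contradicting the invariance of $q$. So $e_1$ and $e_2$ have orthogonal central supports.
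\end{proof}

\subsection{The quantization map}
For the moment let $G$ be any locally compact group. Let $Z\subset N$ be closed subgroups such that $Z$ is normal in $G$, the group $N/Z$ is unimodular, and $G/N$ has an invariant measure. Let $\chi$ be a character of $N$ whose restriction to $Z$ is $G$-invariant. Put $\pi=\Ind_N^G\chi$ and denote its space by $H$.

The classical Kohn--Nirenberg calculus is linear over functions of the position variable. Accordingly, we say that an equivariant unitary $\Op\colon L^2(G/Z)\to\HS(H)$ is of \emph{Kohn--Nirenberg type} if
$$
\Op(wu)=w\Op(u)\quad\text{for all}\quad w\in L^\infty(G/N).
$$

\begin{proposition}\label{KN}
The equivariant unitaries of Kohn--Nirenberg type are exactly the maps
\begin{equation}\label{Op}
(\Op(u)\eta)(g)=\int_{N/Z}u(gn)\,\chi(n)\,\big(\F^*\pi(g)^*\eta\big)(n)\,dn,
\end{equation}
where $\F$ is a unitary intertwiner from $\Ind_Z^N\chi$ to $\pi|_N$.
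\end{proposition}

\begin{proof}
A Hilbert--Schmidt operator on $H$ has the form $(T\eta)(g)=\langle\eta,\kappa(g)\rangle$ for a unique $\kappa\colon G\to H$ such that $\kappa(gn)=\chi(n)\kappa(g)$ and $\int_{G/N}\|\kappa\|^2=\|T\|_{\HS}^2$. Formula \eqref{Op} corresponds to
$$
\kappa_u(g)=\pi(g)\F\big(\overline{\chi\,u(g\,\cdot)}\big).
$$
The intertwining property of $\F$ gives $\kappa_u(gn)=\chi(n)\kappa_u(g)$. The map $u\mapsto\kappa_u$ is antiunitary on each fibre over $G/N$, so $\Op$ is unitary. It is clearly $L^\infty(G/N)$-linear, and the identity $\kappa_{\lambda_hu}(g)=\pi(h)\kappa_u(h^{-1}g)$ is equivariance.

Conversely, $L^2(G/Z)$ and $\HS(H)$ carry the systems of imprimitivity over $G/N$ induced from $\lambda_{N/Z}$ and $\chi\otimes\bar\pi|_N$. By the imprimitivity theorem, every unitary equivalence of these systems is induced from one of the inducing representations. This is \eqref{Op}.
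\end{proof}

For Lie or $p$-adic groups, put $T(\eta)=(\F^*\eta)(e)$ on smooth vectors. Then for $u\in C_c(G/Z)$ and smooth $\eta,\xi$, formula \eqref{Op} reads
$$
\langle\Op(u)\eta,\xi\rangle=\int_{G/Z}u(g)\,\overline{(\pi(g)^*\xi)(e)}\;T(\pi(g)^*\eta)\,dg.
$$
This is the ansatz from the introduction of \cite{B26}, with the density there allowed to be a distribution.

\begin{theorem}\label{main}
Let $(\bG,\bZ,f)$ be a simply transitive Frobenius triple. Then it has a unipotent polarization. For every such polarization $\bN$, the representation $\pi=\Ind_N^G\chi_f$ is irreducible, and there is a quantization map $\Op\colon L^2(G/Z)\to\HS(H)$ of Kohn--Nirenberg type. It defines a dual unitary $2$-cocycle on $G/Z$ such that
$$
\Omega\in W^*(N/Z)\bar\otimes W^*(G/Z).
$$
In particular, this applies, with $\bZ$ trivial, to every linear algebraic group such that $W^*(G)$ is a factor.
\end{theorem}

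\begin{proof}
The polarization exists by Section~\ref{ss:red}. By Proposition~\ref{mult}, $\pi$ is irreducible and the twisted regular representation of $G/Z$ is a multiple of it. Propositions~\ref{restr} and~\ref{KN} give $\Op$, and \eqref{Omega} gives $\Omega$. For $w\in L^\infty(G/N)$, formula \eqref{Galois} shows that
$$
\G(wu_1\otimes u_2)(g,h)=w(g^{-1}h)\,\G(u_1\otimes u_2)(g,h).
$$
By \eqref{GR}, $R$ commutes with $w\otimes1$, so its first leg lies in $\rho(N/Z)''$. The last statement follows from Theorem~\ref{factor}.
\end{proof}

\subsection{A scalar Fourier transform}
In the presence of a polarizing grading there is a canonical choice of $\F$. Let $H_P$ be the space of the representation induced from the character of $PZ$ that equals $1$ on $P$ and $\chi_f$ on $Z$. Let $H$ be the space of $\Ind_{NZ}^G\chi_f$. Give $N/Z_N$ and $P/Z_P$ left Haar measures coming from measures on $\fn/\fz_N$ and $\fp/\fz_P$ that are dual with respect to $\psi\circ B_f$. We norm $H_P$ by integrating over $N/Z_N$, and $H$ by integrating over $P/Z_P$.

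\begin{theorem}\label{Fourier}
For a simply transitive triple with a polarizing grading, there is a unitary $G$-intertwiner $\F\colon H_P\to H$ such that, for every $\phi\in H_P$,
\begin{equation}\label{int}
(\F\phi)(g)=\int_{N/Z_N}\phi(gn)\chi_f(n)\,dn
\end{equation}
for almost all $g$ at which the integral converges absolutely. It is a finite composition of partial Fourier transforms and changes of variables.
\end{theorem}

\begin{proof}
If $G=Z$, there is nothing to prove. Otherwise, by Lemma~\ref{dich} and the discussion following it, we can choose a $\gamma$-invariant reducing subgroup $\bV$. Then $\gamma$ restricts to a polarizing grading of $(\bG_1,\bV,f_1)$, with subgroups $P_1=P\cap G_1$ and $N_1=N\cap G_1$. We construct unitary intertwiners
$$
\Ind_{PZ}^G\xrightarrow{\ I_1\ }\Ind_{P_1V}^G\xrightarrow{\ I_2\ }\Ind_{N_1V}^G\xrightarrow{\ I_3\ }\Ind_{NZ}^G,
$$
where the inducing characters are trivial on $P$ and $P_1$ and equal $\chi_f$ on the other factors. Each will be given by integrating $\phi(gn)\chi_f(n)$, over $V_N/Z_N$, $N_1/V_N$ and $N/N_1$ respectively, at almost every $g$ where this integral converges absolutely. Since modular functions are trivial on $N$, this property is preserved when an intertwiner is induced from a subgroup to $G$.

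For $I_1$, apply \eqref{FT} to $L=PZ$. Restricting the second equality of Proposition~\ref{pair} to $\fv$, we see that $P\eta_0\cong P/P_1$ has full measure in $A_L$. So $L^2(A_L)$ is the space of $\Ind_{P_1V}^{PV}$. The resulting unitary sends $\phi$ to the function whose value at $p\in P$ is $\hat\phi(p\eta_0)$ times the square root of a Jacobian. When $\phi$ is integrable over $V_N/Z_N$, this value equals $\int_{V_N/Z_N}\phi(pv)\chi_f(v)dv$ almost everywhere. We induce this unitary from $PV$ to $G$.

The operator $I_2$ is induced from the intertwiner for $G_1$, which exists by induction.

For $I_3$, apply \eqref{FT} to $L=NZ$. By Proposition~\ref{pair}, the map $n\mapsto n\eta_0$ is a bijection $N/N_1\to A_L$. It preserves invariant measures, since $N$ is unipotent. For $\phi$ in $\Ind_{N_1V}^{NV}$ and $v\in V$ we have
$$
\int_{N/N_1}\phi(vn)\chi_f(n)\,dn=\int_{N/N_1}\overline{\chi_{n\eta_0}(v)}\,\phi(n)\chi_f(n)\,dn.
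$$
So this integral is the inverse of the Fourier transform \eqref{FT}. We induce the resulting unitary from $NV$ to $G$.

The three steps are unitary when we use dual measures for the pairings defined by $\psi\circ B_f$ on
$$
\fv_N/\fz_N\times\fp/\fp_1,\qquad\fn_1/\fv_N\times\fp_1/\fv_P,\qquad\fn/\fn_1\times\fv_P/\fz_P.
$$
These are the diagonal blocks of the block triangular pairing on $\fn/\fz_N\times\fp/\fz_P$. So $\F=I_3I_2I_1$ is unitary for our normalization.

Finally, fix $\phi$. The points at which one of the three integral formulas fails for $\phi$, $I_1\phi$ or $I_2I_1\phi$, despite absolute convergence, form a null set $E\subset G$. For almost every $g$ we have $g\notin E$ and $gn\notin E$ for almost all $n\in N$. If \eqref{int} converges absolutely at such a point $g$, then Fubini's theorem along $Z_N\subset V_N\subset N_1\subset N$ shows that it equals $(I_3I_2I_1\phi)(g)$.
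\end{proof}

We also need the exact normalization of the Duflo--Moore operator.

\begin{lemma}\label{DM}
In the setting of Theorem~\ref{Fourier}, assume that $\bZ$ is trivial, and put $dg=dp\,dn$ for $g=pn$. Then $D$ is the operator of multiplication by $\Delta^{-1}$.
\end{lemma}

\begin{proof}
Both operators are semi-invariant of weight $\Delta$, so they are proportional \cite{DM}. The operator $D$ is normalized by $\|\pi(h)D^{-1/2}\|_{\HS}=\|h\|_2$. Take $h\in C_c^\infty(G)$ and put $k=h^**h$. The kernel of $\pi(h)$ is $\Delta(y)^{-1}\int_Nh(xny^{-1})\chi_f(n)dn$, whence
\begin{equation}\label{trace}
\|\pi(h)\Delta^{1/2}\|_{\HS}^2=\int_{G/N}\Big(\int_Nk(yny^{-1})\chi_f(n)\,dn\Big)dy.
\end{equation}
We must show that this equals $k(e)=\|h\|_2^2$. This is Kirillov's computation of a character.

Embed $\bG$ into some $\mathrm{GL}_m$. There is $\Phi\in C_c^\infty(\fg)$ that agrees with $k\circ\exp$ on nilpotent elements. Indeed, extend $k$ to a test function on matrices, compose it with the polynomial $\sum_{j<m}X^j/j!$, and multiply by a cutoff function equal to $1$ on the compact set of logarithms of unipotent elements of $\operatorname{supp}k$.

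Put $\hat\Phi(\xi)=\int_\fg\Phi(X)\psi(\xi(X))dX$. By Fourier inversion and Proposition~\ref{pair}, the inner integral in \eqref{trace} is
$$
\Delta(y)\int_{f+\fn^\perp}\hat\Phi(y\xi)\,d\xi=\Delta(y)\int_N\hat\Phi(ynf)\,dn.
$$
So \eqref{trace} equals $\int_G\hat\Phi(gf)\Delta(g)dg=\int_{\fg^*}\hat\Phi=\Phi(0)=k(e)$. No constants appear, because the measures on $\fn$ and $\fp$ are dual.
\end{proof}

\subsection{The dual cocycle}
In this subsection $G=P\bowtie N$ is any locally compact double crossed product with $\Delta_N=\Delta|_N=1$, and $dg=dp\,dn$. Put $\delta=(\Delta_P/\Delta)^{1/2}$ on $P$. We make two assumptions:
\begin{enumerate}
\item[(i)] $\pi=\Ind_N^G\chi$ is irreducible and $\lambda$ is a multiple of it;
\item[(ii)] we are given a unitary intertwiner $\F$ from $\Ind_P^G1$ to $\pi$.
\end{enumerate}
By restriction of functions, the spaces of these representations are $L^2(N)$ and $L^2(P)$. So $\F$ defines a quantization map by Proposition~\ref{KN}, and with it a cocycle $\Omega$. By semi-invariance, $D=c\Delta^{-1}$ for some $c>0$.

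The assumptions hold for the groups of Theorem~\ref{Fourier} with $\bZ$ trivial. They also hold for all groups satisfying the dual orbit condition. Indeed, by \cite[Propositions 2.8 and 2.11]{B26} we can take for $\F$ the complex conjugate of the transform $\F_\ell$ of that paper, and then \eqref{Op} is the map $\Op_\ell$ defined there.

We identify the predual of $W^*(G)$ with the Fourier algebra $A(G)$, and define a bounded bilinear form on $L^2(N)\times L^2(P)$ by
$$
\mathbb B(a,b)=\big\langle b,\F(\overline{\chi a})\big\rangle.
$$

\begin{theorem}\label{cocycle}
Under assumptions (i) and (ii), $\Omega$ belongs to $W^*(N)\bar\otimes W^*(P)$, and
\begin{equation}\label{pairing}
(a\otimes b)(\Omega^*)=c^{-1/2}\,\mathbb B\big(a|_N,\delta^{-1}b|_P\big)
\end{equation}
for all $a,b$ in the dense subspace of $A(G)$ spanned by the functions $g\mapsto\langle\rho_gu,v\rangle$ with $u,v\in C_c(G)$.
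\end{theorem}

\begin{proof}
Since $\F$ is a $G$-intertwiner, \eqref{Op} becomes
$(\Op(u)\F\phi)(g)=\int_Nu(gn)\chi(n)\phi(gn)dn$.
Thus $\Op(u)\F$ is the integral operator, from sections on $G/P$ to sections on $G/N$, whose kernel is defined almost everywhere by
$$
k_u(gn,gp)=\overline{\chi(n)}\,\delta(p)\,u(g).
$$
Define $u_1\star u_2$ by $\Op(u_1\star u_2)=\Op(u_1)\Op(u_2)$. Composing kernels, we get
$$
k_{u_1\star u_2}(x,y)=\big\langle k_{u_2}(\cdot,y),\F\,\overline{k_{u_1}(x,\cdot)}\big\rangle
$$
for almost all $(xN,yP)$. The map $h\mapsto(hN,hP)$ is a measure class isomorphism, so we may put $x=y=h$. We have $k_{u_1}(h,hn)=\chi(n)u_1(hn)$ and $k_{u_2}(hp,h)=\delta(p)^{-1}u_2(hp)$. Translating by $h^{-1}$, we obtain
$$
(u_1\star u_2)(h)=\mathbb B\big(u_1(h\,\cdot)|_N,\ \delta^{-1}u_2(h\,\cdot)|_P\big).
$$

Let $u_1,u_2\in C_c(G)$. As $\Delta$ is a function on $G/N$, we have $D^{-1/2}\Op(u_2)=c^{-1/2}\Op(\Delta^{1/2}u_2)$. Now \eqref{Galois} and \eqref{GR} give
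$$
R(u_1\otimes u_2)(x,y)=c^{-1/2}\,\mathbb B\big(n\mapsto(\rho_nu_1)(x),\ p\mapsto\delta(p)^{-1}(\rho_pu_2)(y)\big).
$$
So $R$ commutes with $L^\infty(G/N)\otimes L^\infty(G/P)$, and therefore lies in $\rho(N)''\bar\otimes\rho(P)''$. Take the scalar product with $v_1\otimes v_2$, where $v_i\in C_c(G)$. The integrals over $x$ and $y$ can be moved inside the bounded form $\mathbb B$. Since $\CJ\lambda_g\CJ=\rho_g$, this gives \eqref{pairing}.
\end{proof}

For Lie and $p$-adic groups, \eqref{pairing} extends by continuity to all $a,b\in C_c^\infty(G)$. For almost all $(n,p)\in N\times P$ we can write
$$
p^{-1}n=n'p',\qquad n'\in N,\quad p'\in P.
$$

\begin{corollary}\label{closed}
Let $(\bG,\{e\},f)$ be simply transitive with a polarizing grading; for example, let $\bG$ be any Frobenius seaweed subgroup of $\mathrm{PGL}_n$. With $\F$ and the Haar measures of Theorem~\ref{Fourier}, we have
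\begin{equation}\label{formula}
\Omega^*=\int_{N\times P}\frac{\chi_f(n)}{\chi_f(n')}\,\frac{\delta(p')}{\delta(p)}\;\lambda_n\otimes\lambda_p\;dn\,dp
\end{equation}
in the following sense. For all $a,b\in C_c^\infty(G)$, the number $(a\otimes b)(\Omega^*)$ is given by \eqref{pairing} with $c=1$. It equals the integral \eqref{formula}, with $a(n)b(p)$ in place of $\lambda_n\otimes\lambda_p$, whenever that integral converges absolutely.
\end{corollary}

\begin{proof}
Lemma~\ref{DM} gives $c=1$. Put $\Psi(np)=\chi_f(n)\delta(p)$. For $\phi\in H_P$, the function $x\mapsto\phi(x)\Psi(p^{-1}x)$ is a density on $G/P$. Its integral can be computed over $pN$ or over $N$. So the integral \eqref{int} at $g=p$ is equal to $\int_N\chi_f(n')\delta(p')\phi(n)dn$, and the two converge absolutely together. Now apply Theorems~\ref{Fourier} and~\ref{cocycle}.
\end{proof}

\begin{remark}
In the notation of \cite{B26} we have $\chi(n')=\mathbb E(p,n)$, $\delta(p')^2=J_{\tilde\alpha}(p^{-1},n)$ and $\delta(p)^2=J_{\tilde\alpha}(p,e)$. So \eqref{formula} is the expression derived formally in \cite[Section 2.4]{B26}, except that $J_{\tilde\alpha}(p,e)$ has exponent $-1/2$ instead of $1/2$. The sign can be checked in depth one, where $G=Q\ltimes V$. After a Fourier transform in $V$, the integral $\int e^{i\langle\xi_0-q^\flat\xi_0,v\rangle}w(q)\lambda_v\otimes\lambda_q\,dv\,dq$ becomes the function $\xi\mapsto w(q)|q|_V\lambda_q$, where $q^\flat\xi_0=\xi_0-\xi$. For positive $w$ it is unitary only if $w(q)=|q|_V^{-1}=\delta(q)^{-2}$, which is the weight in \eqref{formula}.
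\end{remark}

\subsection{The semi-classical limit}
We keep the assumptions of Corollary~\ref{closed} and take $\K=\R$ and $\psi(x)=e^{ix}$. Complex groups are covered by restriction of scalars. For $\theta\in\R^*$ let $\Omega_\theta$ be the cocycle defined by $f/\theta$. The groups $P$ and $N$ do not depend on $\theta$. Choose bases $(X_j)$ of $\fn$ and $(Y_j)$ of $\fp$ such that $(f([X_j,Y_k]))_{j,k}$ is the identity matrix, and view them as left-invariant vector fields.

\begin{theorem}\label{limit}
As $\theta\to0$, we have $\Omega_\theta\to1$ strongly, and for every $u\in C_c^\infty(G\times G)$,
$$
u(\Omega_\theta^*)=u(e,e)-i\theta\sum_j\big((X_j\otimes Y_j)u\big)(e,e)+O(\theta^2).
$$
\end{theorem}

So the cocycles $\Omega_\theta$ quantize the triangular $r$-matrix $\sum_jX_j\wedge Y_j$ defined by $B_f$. The kernel in \eqref{formula} may be singular on the support of $u$, so stationary phase does not apply directly. We use the intertwining property of $\F$ to localize.

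\begin{proof}
By Theorem~\ref{cocycle}, $S_\theta(u)=u(\Omega_\theta^*)$ is a distribution on $N\times P$. For fixed $u$ it is bounded in $\theta$, since $\Omega_\theta$ is unitary.

For $X\in\fg$ put $X'=\Ad(n^{-1})X$ and $X''=\Ad(p^{-1})X$, and denote by subscripts the components in $\fg=\fn\oplus\fp$. Let $\dot\delta$ be the differential of $\log\delta$. On $\phi\in C_c^\infty(N)\subset H_P$ and $\xi\in C_c^\infty(P)\subset H$, the element $X$ acts by
$$
X\cdot\phi=-X'_\fn\phi-\dot\delta(X'_\fp)\phi,\qquad X\cdot\xi=-X''_\fp\xi+\frac i\theta f(X'')\xi.
$$
We have $\langle X\cdot\xi,\F\phi\rangle+\langle\xi,\F(X\cdot\phi)\rangle=0$. Take $\xi=\delta^{-1}b$ and $\phi=\overline{\chi_{f/\theta}\,a}$ and use \eqref{pairing}. For $u=a\otimes b$, and then by continuity for all $u\in C_c^\infty(N\times P)$, we get
\begin{equation}\label{ode}
S_\theta(h_Xu)=-i\theta\,S_\theta(L_Xu),
\end{equation}
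where
$$
h_X(n,p)=(pf-nf)(X),\qquad L_X=X'_\fn\otimes1+1\otimes X''_\fp+\dot\delta(X'_\fp-X''_\fp).
$$

Put $x_j=h_{Y_j}$ and $y_j=h_{X_j}$. Then $x_j$ depends only on $n$, and $y_j$ only on $p$. These functions are coordinates near $(e,e)$, and at that point $\partial_{x_j}=X_j=L_{X_j}$ and $\partial_{y_j}=Y_j=L_{Y_j}$. They have no other common zero, because the orbit of $f$ is free. Fix a product function $\kappa\in C_c^\infty(N\times P)$ with small support that equals $1$ near $(e,e)$, and put $s(\theta)=S_\theta(\kappa)$. Every test function can be written as
$$
u=u(e,e)\kappa+\sum_j(y_ju_j+x_jv_j),\qquad u_j,v_j\in C_c^\infty(N\times P).
$$
By \eqref{ode}, $S_\theta(u)=u(e,e)s(\theta)-i\theta S_\theta(w)$, where $w=\sum_j(L_{X_j}u_j+L_{Y_j}v_j)$. The same identity applied to $w$ gives $S_\theta(w)=w(e,e)s(\theta)+O(\theta)$. Since $w(e,e)=\sum_j\partial_{x_j}\partial_{y_j}u(e,e)$, we conclude that
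\begin{equation}\label{exp}
S_\theta(u)=s(\theta)\Big(u(e,e)-i\theta\sum_j\big((X_j\otimes Y_j)u\big)(e,e)\Big)+O(\theta^2).
\end{equation}

It remains to show that $s(\theta)=1+O(\theta^2)$. On the support of $\kappa$ the kernel in \eqref{formula} is smooth, so
$$
s(\theta)=(2\pi|\theta|)^{-r}\int e^{i(f(\log n)-f(\log n'))/\theta}\,\frac{\delta(p')}{\delta(p)}\,\kappa(n,p)\,dn\,dp,
$$
where now $dn\,dp=dx\,dy$ at $(e,e)$. The phase vanishes for $n=e$ and for $p=e$, and it equals $-\sum_jx_jy_j$ up to terms of order three. By stationary phase, $s(\theta)\to1$.

The automorphism $\gamma_2$ carries $f/\theta$ to $f/(2^d\theta)$, so $S_{2^d\theta}(u)=S_\theta(u\circ(\gamma_2\times\gamma_2))$. Taking $u=\kappa$ and using \eqref{exp}, we get $s(2^d\theta)=s(\theta)+O(\theta^2)$. Summing over the points $2^{-dk}\theta$, $k\ge1$, gives $s(\theta)=1+O(\theta^2)$.

Finally, test functions are dense in $A(G\times G)$. So the unitaries $\Omega_\theta$ converge to $1$ weakly, and hence strongly.
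\end{proof}

\end{document}
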